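\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Fixed points of Mirkovi\'c--Vilonen cycles for a symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\st}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\begin{abstract}
Let $\st$ be a nontrivial Dynkin automorphism of a simply-connected almost simple group $G$. Hong constructed a bijection $\theta$ from the $\st$-invariant MV cycles for $G$ to the MV cycles for $G^\st$, and expected that the fixed point set $Z^\st$ of an invariant cycle $Z$ is an MV cycle. We prove, in every type, that $\theta(Z)$ is the unique irreducible component of $Z^\st$ of maximal dimension. We then show that the expectation holds for all $Z$ only when $G=SL_4$. If one keeps only the relevant connected component of the affine Grassmannian of $G^\st$, it holds for all $Z$ exactly in types $A_2$, $A_3$ and $A_4$.
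\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected almost simple group over $\C$, with affine Grassmannian $\G$. Under the geometric Satake correspondence, the Mirkovi\'c--Vilonen cycles in $\G$ give bases of the representations of the dual group \cite{MV}. Anderson \cite{A} attached a polytope to each of them. Kamnitzer \cite{K} classified these polytopes and described a dense open subset of every cycle by means of its Lusztig datum. Much less is known about the remaining points of a cycle.

Let $\st$ be a nontrivial Dynkin automorphism of $G$, and put $H=G^\st$. The fixed point set of $\st$ in $\G$ is the affine Grassmannian $\G_\st$ of $H$. The main theorem of Hong \cite{H} is a bijection $\theta$ from the $\st$-invariant MV cycles for $G$ to the MV cycles for $H$. For polytopes, a closely related result is due to Naito and Sagaki \cite{NS}. Hopper \cite{Hop} extended the bijection to reductive groups, and Hong and Shen \cite{HS} proved an analogue for tensor invariants. The recent paper \cite{HSW} treats the different situation in which $\st$ also acts on the loop variable.

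In \cite{H} the map $\theta$ is defined through polytopes, and the fixed points of a cycle $Z$ are computed only on a dense Lusztig stratum. The rest of $Z$ meets other strata, and these may contribute further fixed points. Hong expressed the belief that the whole of $Z^\st$ is nevertheless an MV cycle for $H$, so that $\theta(Z)=Z^\st$ \cite[Remark 3.1]{H}. We know of no earlier work that decides this.

In this paper we first give an intrinsic description of the bijection. \emph{In every type, $\theta(Z)$ is the unique irreducible component of $Z^\st$ of maximal dimension, and an MV cycle with invariant coweight is $\st$-invariant if and only if its fixed point set has the largest possible dimension} (Theorem \ref{top}). The reason is that an MV cycle for $H$ lies in only one MV cycle for $G$ of the same coweight. We prove this by deforming a well chosen point and studying the zeros of chamber minors with a non-archimedean absolute value. The argument was suggested by the exchange relations of \cite{BFZ} and by the fact that no wall of a cluster scattering diagram enters the positive chamber \cite{GHKK}, but it uses no cluster theory.

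We then decide exactly when smaller components occur. In type $A_{2n}$ the space $\G_\st$ is disconnected, and this already makes some $Z^\st$ reducible. So we also consider the part $Z^\st_\circ$ of $Z^\st$ in the connected component of $\G_\st$ that contains $\theta(Z)$. \emph{The equality $Z^\st_\circ=\theta(Z)$ holds for all invariant $Z$ if and only if $G$ has type $A_2$, $A_3$ or $A_4$. The equality $Z^\st=\theta(Z)$ holds for all invariant $Z$ if and only if $G=SL_4$} (Theorem \ref{class}). Section \ref{counter} gives explicit counterexamples for the four minimal pairs. Section \ref{ranktwo} proves the positive cases, starting from a description of all points of all MV cycles for $SO_5$.

\section{MV cycles and Dynkin automorphism}

\subsection{Notations}
The group $G$ is simply laced. Fix a $\st$-stable pinning $(T,B,x_i,y_i;\,i\in I)$, and let $N$, $N^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. We write $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ for the simple roots, simple coroots and fundamental weights, and $i\sim j$ if $i$ and $j$ are adjacent. Let $W$ be the Weyl group, $w_0$ its longest element and $X_*$ the coweight lattice. Then $H$ has Weyl group $W^\st$ and coweight lattice $X_*^\st$. Let $\rho$ and $\rho_\st$ be the half sums of positive roots of $G$ and $H$. For dominant $\lambda$, put $\Pi_\lambda=\Conv(W\lambda)$.

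Let $\OO=\C[[t]]$, $\K=\C((t))$ and $\G=G(\K)/G(\OO)$, with base point $o$. For dominant $\lambda$ we write $d(y,x)=\lambda$ if $(y,x)=(go,gt^\lambda o)$ for some $g\in G(\K)$. Thus $\overline{\G^\lambda}=\{x\mid d(o,x)\le\lambda\}$.

Put $N_w=wNw^{-1}$ and $S_w^\mu=N_w(\K)t^\mu o$. The closure of $S_w^\mu$ is the union of the $S_w^\nu$ with $\nu\le_w\mu$, that is, with $w^{-1}\nu\le w^{-1}\mu$. For $x\in\G$ define $\mu_w(x)$ by $x\in S_w^{\mu_w(x)}$, and let $\Pol(x)$ be the convex hull of the $\mu_w(x)$. If $v_\gamma$ is an extremal vector of weight $\gamma$ in an irreducible representation, we put
\[
h_\gamma(go)=-\val(g^{-1}v_\gamma).
\]
If $w^{-1}\gamma$ is dominant, then $h_\gamma(x)=\langle\mu_w(x),\gamma\rangle$, which is the maximum of $\gamma$ on $\Pol(x)$. For a polytope $P$, let $h_P(\gamma)$ be the maximum of $\gamma$ on $P$.

The same notation is used for $H$. We shall sometimes replace $Spin_{2n}$ by $SO_{2n}$. This changes nothing, since the additional component of $\G$ is a translate of the neutral one by an invariant coweight.

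\subsection{MV cycles and Lusztig datum}
We recall some results of \cite{MV,A,K}. For $\mu_1\ge\mu_2$ the variety $S_e^{\mu_1}\cap S_{w_0}^{\mu_2}$ has pure dimension $\langle\mu_1-\mu_2,\rho\rangle$. The closures of its components are the \textsf{MV cycles} with coweight $(\mu_1,\mu_2)$. Hence any closed irreducible subset of $\overline{S_e^{\mu_1}}\cap\overline{S_{w_0}^{\mu_2}}$ of that dimension is such a cycle. The generic values $\mu_w$ of the functions $\mu_w(x)$ on an MV cycle $Z$ are its \textsf{vertices}. Their convex hull is the MV polytope $P$ of $Z$, and it determines $Z$. We write $h_Z$ for $h_P$.

Let $\bi=(i_1,\dots,i_m)$ be a reduced word for $w_0$, and $w_k=s_{i_1}\cdots s_{i_k}$. For $n_\bullet\in\N^m$ set
\[
\mu_e=0,\qquad \mu_{w_k}=\mu_{w_{k-1}}-n_kw_{k-1}\alpha_{i_k}^\vee,\qquad A^\bi(n_\bullet)=\bigcap_kS_{w_k}^{\mu_{w_k}}.
\]
Then $n_\bullet\mapsto\overline{A^\bi(n_\bullet)}$ is a bijection from $\N^m$ to the MV cycles with $\mu_e=0$. We call $n_\bullet$ the \textsf{Lusztig datum} of this cycle and of its translates.

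\subsection{Action of $\st$ on MV cycles}
Choose a reduced word $\bi_\st$ for $w_0$ in $W^\st$. Its letters are $\st$-orbits in $I$. Replace each orbit by a \textsf{block}, which is $(i,j,i)$ if the orbit is $\{i,j\}$ with $i\sim j$, and is a list of the elements of the orbit otherwise. This gives a reduced word for $W$, and from now on $\bi$ denotes this word.

\begin{thm}[Hong \cite{H}]\label{hong}
We have $\G^\st=\G_\st$. For $w\in W^\st$ and $\mu\in X_*^\st$, the set $(S_w^\mu)^\st$ is the corresponding semi-infinite cell of $\G_\st$.

If $Z$ is a $\st$-invariant MV cycle with vertices $\mu_w$, then $(\mu_w)_{w\in W^\st}$ are the vertices of an MV cycle $\theta(Z)\subset Z^\st$ for $H$. The map $\theta$ is a bijection onto the set of MV cycles for $H$. The Lusztig datum $n_\bullet$ of $Z$ is constant on each block, its values form the Lusztig datum $n_\bullet^\st$ of $\theta(Z)$, and $A^\bi(n_\bullet)^\st=A^{\bi_\st}(n^\st_\bullet)$.
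\end{thm}

For invariant $Z$, let $Z^\st_\circ$ be the intersection of $Z$ with the connected component of $\G_\st$ containing $\theta(Z)$. Outside type $A_{2n}$ the group $H$ is simply connected, so $Z^\st_\circ=Z^\st$.

\subsection{Convolution with a Schubert variety}
For an MV cycle $Y$ and a dominant coweight $\lambda$, put
\[
Y*\lambda=\{x\in\G\mid d(y,x)\le\lambda\text{ for some }y\in Y\}.
\]
The following lemma is probably well known. Its first two parts hold for any semisimple group.

\begin{lem}\label{conv}
Let $\mu_w$ be the vertices of $Y$.
\begin{enumerate}
\item If $x\in S_w^{\mu_w+w\lambda}$, there is at most one $y\in Y$ with $d(y,x)\le\lambda$.
\item $Y*\lambda$ is an MV cycle with vertices $\mu_w+w\lambda$.
\item If $Y$ and $\lambda$ are $\st$-invariant, then so is $Y*\lambda$, and $\theta(Y*\lambda)=\theta(Y)*\lambda$, the right side being formed in $\G_\st$.
\end{enumerate}
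\end{lem}

\begin{proof}
Let $y\in Y$ and $d(y,x)\le\lambda$. Write $y=nt^\mu o$ with $n\in N_w(\K)$ and $\mu\le_w\mu_w$. Then $x=nt^\mu x'$ with $x'\in\overline{\G^\lambda}\cap S_w^\nu$ and $\nu\le_ww\lambda$. So $x\in S_w^{\mu+\nu}\subset\overline{S_w^{\mu_w+w\lambda}}$.

If $x\in S_w^{\mu_w+w\lambda}$, then $\mu=\mu_w$ and $x'\in\overline{\G^\lambda}\cap S_w^{w\lambda}=N_w(\OO)t^{w\lambda}o$. After changing $n$ we have $y=nt^{\mu_w}o$ and $x=nt^{\mu_w+w\lambda}o$. The stabilizer of $t^{\mu_w+w\lambda}o$ in $N_w(\K)$ fixes $t^{\mu_w}o$, and (1) follows.

The pairs $(y,x)$ form an irreducible projective variety of dimension $\dim Y+2\langle\lambda,\rho\rangle$. By (1) it maps generically injectively onto $Y*\lambda$. This image contains every $t^{\mu_w+w\lambda}o$, which gives (2). The two cycles in (3) have the same vertices.
\end{proof}

\section{The top-dimensional component of the fixed point set}

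\subsection{Chamber minors}
Lift $s_i$ to $\bar s_i=x_i(-1)y_i(1)x_i(-1)$, and let $\bar w$ be the resulting lift of $w\in W$. For $\gamma=w\omega_i$ and $z\in G$, let $\Delta_\gamma(z)$ be the coefficient of $v_{\omega_i}$ in $z\bar wv_{\omega_i}$. The zero sets of the $\Delta_\gamma$ are pairwise distinct irreducible divisors of $G$.

Let $J$ be the set of positions $k$ such that the letter $i_k$ occurs again in $\bi$ after position $k$, and let $k^+$ be its next position. Put $\gamma_k=w_k\omega_{i_k}$. The set $\Gamma$ of all weights $w_l\omega_j$ consists of the $\omega_j$, the $w_0\omega_j$, and the $\gamma_k$ with $k\in J$. For $k\in J$ we have $w_l\omega_j=\gamma_k$ exactly when $j=i_k$ and $k\le l<k^+$. Define rational functions on $G$ by
\[
b_k=\frac{\prod_{j\sim i_k}\Delta_{w_k\omega_j}}{\Delta_{w_{k-1}\omega_{i_k}}\,\Delta_{w_k\omega_{i_k}}}\quad(1\le k\le m),\qquad X_k=\frac{b_k}{b_{k^+}}\quad(k\in J).
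\]
For $k,l\in J$, let $E_{lk}$ be the exponent of $\Delta_{\gamma_l}$ in $X_k$. The definition gives
\begin{equation}\label{E}
E_{lk}=\begin{cases}
1&\text{if }l=k^+,\text{ or if }i_l\sim i_k\text{ and }l<k<l^+<k^+,\\
-1&\text{if }k=l^+,\text{ or if }i_l\sim i_k\text{ and }k<l<k^+<l^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $E_{lk}=-E_{kl}$. The next lemma is a form of the exchange relations of \cite{BFZ}.

\begin{lem}\label{minusone}
Let $k\in J$ and $z\in G$. Suppose that $\Delta_{\gamma_k}(z)=0$ and that $\Delta_\gamma(z)\neq0$ for all other $\gamma\in\Gamma$. Then $X_k(z)=-1$.
\end{lem}

\begin{proof}
For generic $g\in G$ write $g\bar w_l\in u_l\tau_lN$ with $u_l\in N^-$ and $\tau_l\in T$. Then $\omega_j(\tau_l)=\Delta_{w_l\omega_j}(g)$, and $u_l$ is regular wherever these minors are nonzero. The identity $x_i(p)\bar s_i=y_i(p^{-1})\alpha_i^\vee(p)x_i(-p^{-1})$ gives $u_l=u_{l-1}y_{i_l}(b_l)$.

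Both $u_{k-1}$ and $u_{k^+}$ are regular at $z$. Apply to $u_{k-1}^{-1}u_{k^+}$ the homomorphism $N^-\to\C$ that sends $y_j(a)$ to $\delta_{j,i_k}a$. It follows that $b_k+b_{k^+}$ is regular at $z$. Since $1/b_k$ is regular at $z$ and vanishes there, $1+X_k^{-1}=(b_k+b_{k^+})/b_k$ vanishes at $z$.
\end{proof}

We also need the Chamber Ansatz \cite{BZ}. For $\beta\in(\C^\times)^m$ there is a unique $z(\beta)\in N$ with
\[
z(\beta)\bar w_0B=y_{i_1}(\beta_1)\cdots y_{i_m}(\beta_m)B.
\]
The map $\beta\mapsto z(\beta)$ is regular, $b_k(z(\beta))=\beta_k$, and $\Delta_\gamma(z(\beta))$ is a Laurent monomial in $\beta$ for $\gamma\in\Gamma$. Kamnitzer \cite[\S4]{K} proved that if $\beta\in(\K^\times)^m$ has valuations $n_\bullet\in\N^m$, then
\begin{equation}\label{kam}
z(\beta)^{-1}o\in A^\bi(n_\bullet),\qquad \val\Delta_\gamma(z(\beta))=-h_\gamma(z(\beta)^{-1}o)\quad(\gamma\in\Gamma).
\end{equation}

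\subsection{A point which lies on only one cycle}

\begin{prop}\label{point}
Let $Z'$ be a $\st$-invariant MV cycle. There is a point of $\theta(Z')$ which lies on no other MV cycle for $G$ with the same coweight as $Z'$.
\end{prop}

\begin{proof}
We may assume that $Z'=\overline{A^\bi(n_\bullet)}$. Choose a field isomorphism between $\C$ and the completed algebraic closure of $\mathbb Q_3$, and let $|\cdot|$ be the resulting non-archimedean absolute value on $\C$. Thus $|2|=1$ and $|3|<1$. All limits in this proof refer to $|\cdot|$.

\emph{Step 1. The point.} Let $r(k)$ be the number of the block containing position $k$. Put $e_k=2$ if $k$ is the middle position of a block $(i,j,i)$, and $e_k=1$ otherwise. Set
\[
\beta_k=e_k\,3^{-r(k)}\,t^{n_k},\qquad z_0=z(\beta)\in N(\C[t^{\pm1}]),\qquad x=z_0^{-1}o.
\]
For $i\sim j$ we have $y_i(a)y_j(2a)y_i(a)=y_j(a)y_i(2a)y_j(a)$. So the product of the $y_{i_k}(\beta_k)$ over each block is fixed by $\st$, and hence so is $z_0$. By \eqref{kam} and Theorem \ref{hong}, $x\in\theta(Z')$.

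For $\gamma\in\Gamma$, the minor $\Delta_\gamma(z_0)$ is a nonzero multiple of $t^{-h_{Z'}(\gamma)}$. Write $X_k(z_0)=c_kt^{p_k}$. Call $k\in J$ \emph{special} if $k$ and $k^+$ lie in the same block. This happens only in type $A_{2n}$. We have
\begin{equation}\label{ck}
c_k=1\text{ and }p_k=0\text{ if $k$ is special},\qquad |c_k|<1\text{ otherwise}.
\end{equation}
A block has at most one special position. So \eqref{E} gives $E_{lk}=0$ whenever $k$ and $l$ are both special.

\emph{Step 2. Deformation.} Let $Z$ be an MV cycle with the same coweight as $Z'$, and suppose that $x\in Z$. Let $\mathcal U$ be the kernel of $G(\C[t^{-1}])\to G$. The map $u\mapsto z_0^{-1}uo$ is an open embedding of $\mathcal U$ in $\G$. The preimage $\mathcal V$ of $Z$ is therefore an irreducible variety containing $1$.

For $(u,g)\in\mathcal V\times G$ put $z=gu^{-1}z_0$. The $\Delta_\gamma(z)$ are Laurent polynomials in $t$ with bounded exponents, whose coefficients are regular functions of $(u,g)$. We claim that on a dense open subset of $\mathcal V\times G$:
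\begin{enumerate}
\item[(a)] $\val\Delta_\gamma(z)=-h_Z(\gamma)$ for all $\gamma\in\Gamma$;
\item[(b)] no two of the $\Delta_\gamma(z)$, $\gamma\in\Gamma$, have a common zero $t=a\in\C^\times$.
\end{enumerate}
For generic $u$, the vector $u^{-1}z_0v_\gamma$ has valuation $-h_Z(\gamma)$. A generic $g$ takes its leading coefficient to a vector with nonzero highest weight component, which gives (a). For fixed $u$ and $a$, the simultaneous vanishing of two minors is a condition of codimension two on $g$. Since $a$ varies in a curve, (b) follows.

A nonempty Zariski open subset of an irreducible variety is dense for the topology defined by $|\cdot|$. So we can choose a sequence $(u,g)\to(1,1)$ satisfying (a) and (b). Then $\Delta_\gamma(z)$ tends to the monomial $\Delta_\gamma(z_0)$. By the theory of Newton polygons, far enough in the sequence we have
\[
\Delta_\gamma(z)=\Delta_\gamma(z_0)\,f_\gamma(t)\prod_{a\in R_\gamma}\Big(1-\frac at\Big).
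\]
Here $f_\gamma$ is a polynomial tending to $1$, and $R_\gamma$ is a multiset of $h_Z(\gamma)-h_{Z'}(\gamma)$ nonzero numbers tending to $0$.

Since $Z$ and $Z'$ have the same coweight, $R_\gamma$ is empty for $\gamma=\omega_j$ and for $\gamma=w_0\omega_j$. Write $R_k=R_{\gamma_k}$ for $k\in J$. If every $R_k$ is empty, then $Z$ has Lusztig datum $n_\bullet$, and $Z=Z'$. Assume from now on that some $R_k$ is nonempty.

\emph{Step 3. The largest zeros.} Let $a\in R_k$. By (b), Lemma \ref{minusone} applies to the value of $z$ at $t=a$. It gives
\begin{equation}\label{bethe}
-1=c_k\,a^{p_k}\,\epsilon_a\prod_{l\neq k}\ \prod_{a'\in R_l}\Big(1-\frac{a'}a\Big)^{E_{lk}},\qquad |\epsilon_a-1|<1,
\end{equation}
where $\epsilon_a$ is a product of powers of the $f_\gamma(a)$.

Let $R$ be the union of the multisets $R_k$, and write $k(a)=k$ for $a\in R_k$. Let $\delta$ be the largest absolute value in $R$. Take any $a_0\in R$ with $|a_0|=\delta$, and let $D=\{a\in R: |a-a_0|<\delta\}$. Multiply the absolute values of \eqref{bethe} over all $a\in D$.

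If $a\in D$ and $a'\notin D$, then $|a-a'|=\delta=|a|$, so $|1-a'/a|=1$. If $a,a'\in D$, then $|1-a'/a|=|1-a/a'|$, and these two factors cancel because $E$ is skew-symmetric. What remains is
\[
\delta^{\,\sum_{a\in D}p_{k(a)}}\prod_{a\in D}|c_{k(a)}|=1 .
\]
The size of $R$ is fixed, so the integer exponent and the product take only finitely many values. Since $\delta\to0$, the exponent is zero far enough in the sequence. Then \eqref{ck} shows that $k(a)$ is special for all $a\in D$.

We have shown that $k(a)$ is special whenever $|a|=\delta$. Consider \eqref{bethe} for such an $a$. The factors with $|a'|=\delta$ have exponent zero, the other factors lie in the open unit disc around $1$, and $c_ka^{p_k}=1$. Hence $|-1-1|<1$, which contradicts $|2|=1$.
\end{proof}

\begin{thm}\label{top}
Let $Z$ be an MV cycle for $G$ whose coweight $(\mu_1,\mu_2)$ is $\st$-invariant, and put $d=\langle\mu_1-\mu_2,\rho_\st\rangle$.
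\begin{enumerate}
\item If $Z$ is $\st$-invariant, then $\theta(Z)$ is an irreducible component of $Z^\st$ of dimension $d$, and every other component has dimension less than $d$.
\item If $Z$ is not $\st$-invariant, then $\dim Z^\st<d$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $Z^\st$ is covered by the finitely many sets $(S_e^\mu\cap S_{w_0}^\nu)^\st$, where $\mu,\nu$ are invariant and $\mu_2\le\nu\le\mu\le\mu_1$. Each of them is empty or has pure dimension $\langle\mu-\nu,\rho_\st\rangle$. So $\dim Z^\st\le d$, and a component of dimension $d$ is an MV cycle for $H$ with coweight $(\mu_1,\mu_2)$. Write such a component as $\theta(Z')$. Proposition \ref{point} gives $Z=Z'$. Conversely, if $Z$ is invariant, then $\theta(Z)\subset Z^\st$ has dimension $d$.
\end{proof}

\section{Reducible fixed point sets}\label{counter}

\subsection{The pair $(A_5,C_3)$}

\begin{prop}\label{A5}
For $G=SL_6$ there is a $\st$-invariant MV cycle $Z$ such that $Z^\st$ is reducible.
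\end{prop}

\begin{proof}
Write matrices in $2\times2$ blocks for the basis $(e_1,e_2;e_3,e_4;e_6,e_5)$, and put
\[
j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&0&1\\0&j&0\\-1&0&0\end{pmatrix},\quad
n(A,B,C)=\begin{pmatrix}1&A&C\\0&1&B\\0&0&1\end{pmatrix}.
\]
Conjugation by $T$ preserves every MV cycle, so we may assume that $\st(g)=\Omega^{-1}(g^\tr)^{-1}\Omega$. If $AB=0$, then $\st(n(A,B,C))=n(B^\tr j,\,jA^\tr,\,C^\tr)$.

Let $R=\C[t]/t^2$, whose elements we represent by polynomials of degree at most one. The map $p(A,B,C)=n(t^{-2}A,t^{-2}B,t^{-2}C)o$ is a locally closed embedding of $\mathrm{Mat}_2(R)^3$ in $\G$. Let $Z^\circ$ be the image of the set of triples with
\begin{equation}\label{triples}
A=aw^\tr,\qquad B=jw\,b^\tr,\qquad (ja)^\tr C\,(jb)=0,
\end{equation}
where $a,b,w\in R^2$ are column vectors that are nonzero modulo $t$. Over $\C$, the same conditions define a smooth irreducible variety of dimension $8$, and $Z^\circ$ is its tangent bundle. So $Z^\circ$ is locally closed and irreducible of dimension $16$. Let $Z$ be its closure.

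Lift $a,b,w$ to $\OO^2$. We have
\[
n(A,B,C)\,n(A',B',C')=n(A+A',\,B+B',\,C+C'+AB')
\]
and $(ja)^\tr a=0$. Multiplying on the right by an element of $N(\OO)$, we can therefore represent a point of $Z^\circ$ as $no$, where $n=n(t^{-2}A,t^{-2}B,t^{-2}C)$ and \eqref{triples} holds exactly over $\OO$. In this form $AB=0$, and $\st$ exchanges $a$ with $b$ and transposes $C$. Thus $Z^\circ$ is $\st$-stable, and its fixed points have $a=b$ in $R^2$.

Moreover, $n-1$ has square zero and rank at most two. So the entries of $n^{\pm1}$ have valuation at least $-2$, and all minors of $n$ have valuation at least $-4$. If $no\in S_{w_0}^\nu$, then $\nu_1+\dots+\nu_k$ is the valuation of some $k\times k$ minor of $n$. Hence $\nu\ge\mu_2$, where $\mu_2=(-2,-2,0,0,2,2)$. As $Z^\circ\subset S_e^0$ and $\langle-\mu_2,\rho\rangle=16$, the variety $Z$ is a $\st$-invariant MV cycle with coweight $(0,\mu_2)$.

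Now take
\[
w=\binom10,\qquad a=\binom{t+s}{t},\qquad b=\binom{t-s}{t},\qquad C=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
with $s\in\C$. Then $(ja)^\tr C(jb)=-2t^2=0$ in $R$. For $s\neq0$ we obtain a point of $Z^\circ$. For $s=0$ we therefore obtain a point $x\in Z$, and it is fixed by $\st$. The set $(Z^\circ)^\st$ is open in $Z^\st$, and it is nonempty (take $a=b=w$ constant and $C=0$). It remains to show that $x$ is not in its closure.

Suppose that a sequence in $(Z^\circ)^\st$ tends to $x$ in the complex topology. For each term, write the quadratic form $u\mapsto(ju)^\tr C(ju)$ as $q=q_0+tq_1$. Choose $\xi\in\C^2$ with first coordinate $1$ such that, for every term, $u=A\xi=u_0+tu_1$ has $u_0\ne0$. Since $u$ is a multiple of $a=b$, we have $q(u)=0$, that is,
\[
q_0(u_0)=0,\qquad 2q_0(u_0,u_1)=-q_1(u_0).
\]
Along the sequence $u_0\to0$ and $u_1\to(1,1)^\tr$, the form $q_0$ tends to $-2\xi_1\xi_2$, and $q_1$ stays bounded. Pass to a subsequence on which $u_0/\|u_0\|$ converges. Its limit is a nonzero isotropic vector for $\xi_1\xi_2$ which is orthogonal to $(1,1)^\tr$. There is no such vector.
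\end{proof}

\begin{rem}
The weight of this cycle is the one in which the MV basis and the dual semicanonical basis for $SL_6$ were shown to differ in the appendix of \cite{BKK}.
\end{rem}

\subsection{The pairs $(D_4,B_3)$ and $(A_6,B_3)$}

\begin{prop}\label{B3}
Let $G$ have type $D_4$ with $\st$ of order two, or type $A_6$. Then $Z^\st_\circ\ne\theta(Z)$ for some $\st$-invariant MV cycle $Z$.
\end{prop}

\begin{proof}
We work with $SO_8$ or $SL_7$, and with the subgroup $SO_7$. The latter has coweights $\ep_1,\ep_2,\ep_3$ and acts on $\C^7$ with the standard basis $e_{\pm1},e_{\pm2},e_{\pm3},e_0$. In the case of $SO_8$, the automorphism exchanges $e_4$ and $e_{-4}$, and $e_0=e_4+e_{-4}$.

For $SO_7$ and for $SO_8$, consider the orbits of $t^{\ep_1}o$ and $t^{\ep_1+\ep_2}o$ under the group of constant loops. They parametrize isotropic lines $l$ and isotropic planes $E$, the base points corresponding to $\C e_{-1}$ and $\langle e_{-1},e_{-2}\rangle$. Denote their points by $o_l$ and $o_E$. By the Bruhat decomposition, $d(o_l,o_E)$ can be computed on torus fixed points. It equals $\ep_1$ if $l\subset E$. It equals $\ep_1+\ep_2+\ep_3$ if $l\perp E$ and $l\not\subset E$. In the remaining case it equals $2\ep_1+\ep_2$.

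We define an invariant MV cycle $Y$ with coweight $(\ep_3,-\ep_3)$. For $SO_8$, let $Y\cong\mathbb P^1\times\mathbb P^1$ consist of the $o_l$ with $l\subset\langle e_{\pm3},e_{\pm4}\rangle$. For $SL_7$, let $Y$ be the Schubert variety of the middle $SL_3$ attached to its highest coroot $\ep_3$. In both cases $\theta(Y)$ is the conic of the $o_l$ with $l\subset\langle e_3,e_0,e_{-3}\rangle$, since this is the only MV cycle for $SO_7$ with that coweight.

Put
\[
\lambda=\ep_1+\ep_2+\ep_3,\qquad Z=Y*\lambda,\qquad E=\langle e_1+e_3,\ e_{-1}-e_{-3}\rangle,\qquad x=o_E.
\]
Then $d(y,x)\le\lambda$ for some $y\in Y$: take $y=o_{\C e_4}$ for $SO_8$, and $y=o$ for $SL_7$. Both $x$ and the vertex $\lambda+\ep_3$ of $Z$ lie in the neutral component of $\G_\st$, so $x\in Z^\st_\circ$.

On the other hand, $E^\perp\cap\langle e_3,e_0,e_{-3}\rangle=\C e_0$ is not isotropic. So $d(y,x)=2\ep_1+\ep_2\not\le\lambda$ for every $y\in\theta(Y)$. By Lemma \ref{conv}, $x\notin\theta(Z)$.
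\end{proof}

\subsection{The pair $(D_4,G_2)$}

\begin{prop}\label{G2}
Let $G$ have type $D_4$, with $\st$ of order three. Then $Z^\st\ne\theta(Z)$ for some $\st$-invariant MV cycle $Z$.
\end{prop}

\begin{proof}
Identify roots with coroots, and let $\alpha_2$ be the central simple root. Put
\[
\alpha=\alpha_1+\alpha_3+\alpha_4,\qquad\beta=\alpha_2+\alpha,\qquad\varphi=\alpha_2+\beta,\qquad\lambda=3\alpha_2+2\alpha.
\]
Then $\varphi$ is the highest root, $\lambda=\omega_1+\omega_3+\omega_4$ and $\langle\lambda,\varphi\rangle=3$. The root subgroups $x_{\alpha_2}$ and $x_\beta$ lie in $H$.

Let $Y\cong(\mathbb P^1)^3$ be the closure of the set of points $y_1(c_1/t)y_3(c_3/t)y_4(c_4/t)o$ with $c_i\in\C$. It is an invariant MV cycle with coweight $(\alpha,0)$, and it contains $t^{\alpha_1}o$. The cycle $\theta(Y)$ is the diagonal. Its points are $ho$, where $h=y_1(c/t)y_3(c/t)y_4(c/t)$ or $h=t^\alpha$. Put
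\[
Z=Y*\lambda,\qquad u=x_\beta(t)\,x_{\alpha_2}(t^{-1})\in H(\K),\qquad x=ut^\lambda o.
\]
We have $t^{-\alpha_1}x=x_\beta(1)x_{\alpha_2}(1)t^{s_1\lambda}o$. Thus $d(t^{\alpha_1}o,x)=\lambda$, and $x\in Z^\st$.

Suppose that $d(ho,x)\le\lambda$ for one of the above elements $h$. Then the matrix $\Ad(t^{-\lambda}u^{-1}h)$ has entries in $t^{-3}\OO$. So, for every vector $v$ of a Chevalley basis, the coefficient of $e_\varphi$ in $\Ad(u^{-1}h)v$ lies in $\OO$.

For $h=t^\alpha$ and $v=e_{\alpha_2}$, this coefficient is $\pm t^{-2}$. For the other $h$, take $v=e_\beta$. Then $\Ad(h)v$ is the sum of $e_\beta\pm c^3t^{-3}e_{\alpha_2}$ and of root vectors whose roots are not in $\Z\alpha_2+\Z\beta$. The coefficient is therefore $\pm t^{-1}\pm c^3t^{-2}$. In neither case does it lie in $\OO$. Hence $x\notin\theta(Y)*\lambda=\theta(Z)$.
\end{proof}

\section{The pairs $(A_3,B_2)$ and $(A_4,B_2)$}\label{ranktwo}

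\subsection{Lattices for $SO_5$}
In this section we work with $SO_5$, inside $SO_6$ or $SL_5$. Its coweights form $\Z^2$, with simple coroots $(1,-1)$ and $(0,2)$. Put $|\nu|=\nu_1+\nu_2$. The standard representation $V$ has extremal vectors $e_\gamma$ for the short roots $\gamma=\pm\ep_i$. For a long root $\gamma=\gamma'+\gamma''$, with $\gamma',\gamma''$ short, put $e_\gamma=e_{\gamma'}\wedge e_{\gamma''}$.

The points of $\G_\st$ are the self-dual lattices in $V(\K)$. There are two components, and the \textsf{parity} of $t^\nu o$ is $|\nu|\bmod 2$. We use the following standard facts.
\begin{itemize}
\item $h_\gamma(x)$ is the least $c$ such that $t^ce_\gamma$ lies in $x$, or in $\wedge^2x$ if $\gamma$ is long. For long $\gamma$, it is congruent to the parity of $x$.
\item If $d(y,x)=\nu$, then $\nu_1$ is the least $c$ with $t^cx\subset y$, and $|\nu|$ is the least $c$ with $t^c\wedge^2x\subset\wedge^2y$. Also $|\nu|$ is congruent to the sum of the parities of $x$ and $y$.
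\item For dominant coweights, $\nu\le\lambda$ means that $\nu_1\le\lambda_1$, $|\nu|\le|\lambda|$ and $|\nu|\equiv|\lambda|\pmod2$.
\item The $x$ with $d(y,x)=(1,0)$ are the lattices $y_l$ attached to the isotropic lines $l\subset y/ty$. A vector of $y$ lies in $y_l$ if and only if its image in $y/ty$ is orthogonal to $l$.
\end{itemize}

Let $P$ be a lattice polygon whose edges are parallel to coroots and whose vertices have the same parity. Let $\G(P)$ be the set of $x\in\G_\st$ of that parity with $\Pol(x)\subset P$. Equivalently, $h_\gamma(x)\le h_P(\gamma)$ for all eight roots $\gamma$. Such truncated affine Grassmannians were studied for $GL_3$ by Chen \cite{C}.

The set $\G(P)$ is closed and stable under the torus and under loop rotation. So if it meets $\G_\st^\nu$, then $P$ contains a Weyl conjugate of $\nu$. It follows that $\G(\Pi_\lambda)=\overline{\G_\st^\lambda}$.

\subsection{MV cycles for $SO_5$}
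Consider the segments and triangles
\begin{align*}
Q_1&=\Conv\{(1,1),(1,-1)\},&Q_3&=\Conv\{(1,0),(0,1),(0,-1)\},\\
Q_2&=\Conv\{(0,-1),(-1,0)\},&Q_4&=\Conv\{(1,-1),(-1,1),(-1,-1)\}.
\end{align*}
For $m,n,r\in\N$, define the \textsf{basic polygons}
\begin{align*}
P_1(r,n)&=rQ_1+nQ_3=\{\xi\in\Pi_{(n+r,r)}\mid\xi_1\ge r\},\\
P_2(m,n)&=mQ_3+nQ_4=\{\xi\in\Pi_{(m+n,n)}\mid\xi_1\ge-n,\ \xi_1+\xi_2\le m\},\\
P_3(r,n)&=rQ_2+nQ_4=\{\xi\in\Pi_{(n+r,n)}\mid\xi_1+\xi_2\le-r\}.
\end{align*}
Note that $P_1(0,n)=P_2(n,0)$ and $P_2(0,n)=P_3(0,n)$. So every basic polygon is reached from some $rQ_1$ or $rQ_2$ by steps $P'\to P$ of two kinds.
\begin{enumerate}
\item[(i)] $P=P'+Q_3$, where $P=P_1(r,n)$ with $r,n\ge1$, or $P=P_2(m,n)$ with $m\ge1$. Put $\kappa=(1,0)$ and $\gamma_0=-\ep_1$.
\item[(ii)] $P=P'+Q_4$, where $P=P_3(r,n)$ with $n\ge1$. Put $\kappa=(1,1)$ and $\gamma_0=\ep_1+\ep_2$.
\end{enumerate}
In both cases $h_P(\gamma_0)=h_{P'}(\gamma_0)$, and $h_P(\gamma)=h_{P'}(\gamma)+h_{\Pi_\kappa}(\gamma)$ for the other seven roots.

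\begin{lem}\label{step}
$\G(P)$ is the set of $x$ such that $h_{\gamma_0}(x)\le h_P(\gamma_0)$ and $d(y,x)\le\kappa$ for some $y\in\G(P')$.
\end{lem}

\begin{proof}
If $d(y,x)\le\kappa$, then $h_\gamma(x)\le h_\gamma(y)+h_{\Pi_\kappa}(\gamma)$. So every such $x$ lies in $\G(P)$.

Conversely, let $x=gt^\nu o\in\G(P)$, with $g\in SO_5(\OO)$ and $\nu$ dominant. Then $\nu\le\lambda$, where $\Pi_\lambda$ is the Weyl polygon in the above description of $P$. The Weyl polygon for $P'$ is $\Pi_{\lambda-\kappa}$. For all $\xi\in\Z^2$,
\begin{equation}\label{terms}
h_\gamma(gt^\xi o)=\max_\chi\,(\langle\xi,\chi\rangle-c_\chi),
\end{equation}
where the $c_\chi\in[0,\infty]$ do not depend on $\xi$, and one of them is zero. Here $\chi$ runs through the weights of $V$ if $\gamma$ is short. It runs through the long roots if $\gamma$ is long, as one sees from the spin representation. Apart from the exceptions noted below, we take $y=gt^{\nu-\kappa}o$, and we check that $y\in\G(P')$.

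\emph{The case $P=P_2(m,n)$.} If $\nu=0$, then $m\ge2$, and we take $y=t^{(1,0)}o$ instead. Let $\nu\neq0$. If $\nu_1>\nu_2$, then $\nu-\kappa$ is dominant and lies in $\Pi_{\lambda-\kappa}$. If $\nu_1=\nu_2$, then $m$ is even, so $\nu_1\le n+m/2\le n+m-1$, and again $\nu-\kappa\in\Pi_{\lambda-\kappa}$.

For $\gamma=-\ep_1$, only the term $\chi=-\ep_1$ of \eqref{terms} increases from $x$ to $y$, and it becomes at most $1-\nu_1\le n$. For $\gamma=\ep_1+\ep_2$, the terms with $\chi_1=1$ decrease by one. The other terms become at most $1-\nu_1+\nu_2$. This is at most $m-1$, because $m+\nu_1-\nu_2$ is even and positive.

\emph{The case $P=P_1(r,n)$.} By \eqref{terms}, $-\nu_1\le h_{-\ep_1}(x)\le-r$. Suppose that $\nu_1>r$. The only increasing term for $\gamma=-\ep_1$ becomes at most $1-\nu_1\le-r$. If $\nu_1=\nu_2$, then $n$ is even and $\nu_1\le r+n/2\le r+n-1$. So $\nu-\kappa\in\Pi_{\lambda-\kappa}$ as before.

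Suppose that $\nu_1=r$. Then $x$ contains $t^re_{\ep_1}$ and $t^{-r}e_{-\ep_1}$, which span an orthogonal summand of $x$. Hence $x=g't^{(r,s)}o$ with $g'\in SO_3(\OO)$ and $0\le s\le r$. We take $y=g't^{(r,s-1)}o$ instead. Then $\Pol(y)\subset rQ_1\subset P'$.

\emph{The case $P=P_3(r,n)$.} By \eqref{terms}, $|\nu|\ge r$, and we have $|\nu|\equiv r\pmod 2$. If $|\nu|=r$, then $\Pol(x)\subset rQ_2\subset P'$, and we take $y=x$ instead.

Let $|\nu|\ge r+2$. For $\gamma=\ep_1+\ep_2$, only the term $\chi=(-1,-1)$ increases, and it becomes at most $2-|\nu|\le-r$. If $\nu_2\ge1$, then $\nu-\kappa$ is dominant and lies in $\Pi_{\lambda-\kappa}$. If $\nu_2=0$, then $r+2\le\nu_1\le n+r$, so $n\ge2$. In this case $\nu-\kappa$ is conjugate to $(\nu_1-1,1)\le(n+r-1,n-1)$.
\end{proof}

\begin{prop}\label{basic}
If $P$ or $-P$ is basic, then $\G(P)$ is an MV cycle with polytope $P$.
\end{prop}

\begin{proof}
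Let $\mu_w$ be the vertices of $P$. The set $\G(P)$ contains all $t^{\mu_w}o$ and lies in every $\overline{S_w^{\mu_w}}$. So it suffices to show that it is irreducible of dimension $\langle\mu_e-\mu_{w_0},\rho_\st\rangle$. Since $\G(-P)=\bar w_0\G(P)$, we may assume that $P$ is basic.

If $P$ is $rQ_1$ or $rQ_2$, then $\G(P)$ is a translate of a Schubert variety for a Levi subgroup of semisimple rank one, and the claim is clear. Now consider a step $P'\to P$. By induction $Y=\G(P')$ is an MV cycle, say of dimension $d$. Let $Y_0\subset Y$ be the open set where $h_{\gamma_0}=h_{P'}(\gamma_0)$.

We claim that $\dim(Y\setminus Y_0)\le d-2$. Let $y\in Y\setminus Y_0$. In case (i), $\mu_{w_0}(y)\in P'$ exceeds the lowest vertex of $P'$ and has a different first coordinate. So the difference is not $0$ or $(0,2)$. Nor is it $(1,-1)$, because the lowest vertex minimizes $\xi_2$ on $P'$. In case (ii), the highest vertex of $P'$ exceeds $\mu_e(y)$ and has a different value of $\xi_1+\xi_2$. So the difference is not $0$ or $(1,-1)$. Nor is it $(0,2)$, because the highest vertex minimizes $\xi_2$ on $P'$. In both cases the difference is a sum of at least two simple coroots. The claim follows from the dimension formula for $S_e^\mu\cap S_{w_0}^\nu$.

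In case (i), put $v=t^{h_P(\gamma_0)}e_{\gamma_0}$. It lies in every $y\in Y$, and its image in $y/ty$ is nonzero exactly for $y\in Y_0$. The pairs $(y,l)$, with $y\in Y$ and $l\subset y/ty$ isotropic, form a bundle over $Y$ whose fibres are quadrics of dimension three. Let $\mathcal I$ be the locus where $l$ is orthogonal to the image of $v$. It is the zero set of a section of a line bundle, so each of its components has dimension at least $d+2$. Over $Y_0$ it is a bundle of irreducible quadric cones of dimension two. Over $Y\setminus Y_0$ it has dimension at most $d+1$. Hence $\mathcal I$ is irreducible of dimension $d+2$. By Lemma \ref{step}, $(y,l)\mapsto y_l$ maps $\mathcal I$ onto $\G(P)$.

In case (ii) we use $Spin_5=Sp_4$. After a translation, the points in question are self-dual lattices in a symplectic space $\K^4$. The condition $d(y,x)\le\kappa$ says that $x\cap y$ has colength at most one in $y$. The condition $h_{\gamma_0}(x)\le h_P(\gamma_0)$ says that $x$ contains a certain vector $v$. The pairs $(y,y^-)$, with $y\in Y$ and $y^-\subset y$ of colength one, form a $\mathbb P^3$-bundle over $Y$. As above, the locus where $v\in y^-$ is irreducible of dimension $d+2$. Choosing a self-dual lattice $x\supset y^-$ gives a $\mathbb P^1$-bundle $\mathcal I$ over this locus, of dimension $d+3$. By Lemma \ref{step}, it maps onto $\G(P)$.

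In both cases $\dim\mathcal I=\langle\mu_e-\mu_{w_0},\rho_\st\rangle$. By Lemma \ref{conv}(1), the fibre of $\mathcal I\to\G(P)$ over $t^{\mu_e}o$ in case (i), or over $t^{\mu_{w_0}}o$ in case (ii), is a single point. So $\G(P)$ is irreducible of the same dimension as $\mathcal I$.
\end{proof}

\begin{cor}\label{all}
Every MV cycle for $SO_5$ is a translate of $\G(P)*\lambda$, where $P$ or $-P$ is basic and $\lambda$ is dominant.
\end{cor}

\begin{proof}
By Lemma \ref{conv} and Proposition \ref{basic}, $\G(P)*\lambda$ is an MV cycle with polytope $P+\Pi_\lambda$. It suffices to see that every Lusztig datum occurs. We use the reduced word whose edge directions are $(1,-1)$, $(2,0)$, $(1,1)$, $(0,2)$, in this order. Lusztig data add under Minkowski sums. Those of $\Pi_{(1,0)}$ and $\Pi_{(1,1)}$ are $(1,0,1,0)$ and $(0,1,0,1)$. So we need only the data with $n_1n_3=n_2n_4=0$.

The polygons $P_1(r,n)$, $P_2(m,n)$ and $P_3(r,n)$ have data
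\[
(n,0,0,n+r),\qquad(m+2n,0,0,m+n),\qquad(r+2n,0,0,n),
\]
which cover all $(n_1,0,0,n_4)$. Their negatives have data $(0,0,n,r)$, $(0,n,m,0)$ and $(r,n,0,0)$, which cover the rest.
\end{proof}

\subsection{The fixed points}
The idea is to replace a point $y$ by the midpoint of $y$ and $\st y$ in the building, and to round this midpoint to a lattice of the correct parity.

\begin{prop}\label{positive}
If $G$ has type $A_3$ or $A_4$, then $Z^\st_\circ=\theta(Z)$ for every $\st$-invariant MV cycle $Z$.
\end{prop}

\begin{proof}
For $SO_6$, let $U=V\oplus\C e'$. The points of $\G$ are the self-dual lattices in $U(\K)$, and $\st$ is the reflection in $e'$. For $SL_5$, let $U=V$. The points of $\G$ are lattices in $U(\K)$, and $\st y$ is the dual lattice $y^*$.

By Corollary \ref{all}, we may assume that $\theta(Z)=\G(P)*\lambda$. Put $Y=\theta^{-1}(\G(P))$. Then $Z=Y*\lambda$ by Lemma \ref{conv}. Let $x\in Z^\st_\circ$, viewed as a lattice in $V(\K)$. Its parity is that of $P$ plus $|\lambda|$. Consider the following conditions on a lattice $y$:
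\begin{align}
t^{h_P(\gamma)}e_\gamma&\in y\quad(\gamma\text{ short}),& t^{\lambda_1}x&\subset y,\label{short}\\
t^{h_P(\gamma)}e_\gamma&\in\wedge^2y\quad(\gamma\text{ long}),& t^{|\lambda|}\wedge^2x&\subset\wedge^2y.\label{long}
\end{align}
It suffices to find $y'\in\G_\st$, with the parity of $P$, which satisfies both. Indeed, then $y'\in\G(P)$ and $d(y',x)\le\lambda$, so $x\in\theta(Z)$.

Choose $y\in Y$ with $d(y,x)\le\lambda$. The $e_\gamma$ are $W^\st$-translates of highest weight vectors of $U$ and $\wedge^2U$, and the vertices of $Y$ indexed by $W^\st$ are those of $P$. Hence $y$ satisfies \eqref{short} and \eqref{long}. So does $\st y$.

Choose a basis $f_i$ of $y$ such that the $t^{m_i}f_i$ form a basis of $\st y$, and put
\[
L=\sum_{k\in\Z}(t^ky\cap t^{-k}\st y)=\bigoplus_it^{\lceil m_i/2\rceil}\OO f_i.
\]
For both groups the dual lattice is
\[
L^*=\bigcap_{k\in\Z}(t^ky+t^{-k}\st y)=\bigoplus_it^{\lfloor m_i/2\rfloor}\OO f_i.
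\]
Thus $y\cap\st y\subset L\subset L^*\subset t^{-1}L$. Since $\lceil m_i/2\rceil+\lceil m_j/2\rceil\le\max(0,m_i+m_j)+1$, we also have
\[
t\,(\wedge^2y\cap\wedge^2\st y)\subset\wedge^2L.
\]
If $L=L^*$, then all $m_i$ are even, and the factor $t$ can be omitted.

Put $b=L\cap V(\K)$. For $SO_6$ the lattice $L$ is $\st$-stable, and $L\subset L^*\subset t^{-1}L$ forces $L=b\oplus\OO e'$. For both groups, then, $b\subset b^*\subset t^{-1}b$ and $b$ satisfies \eqref{short}. It satisfies \eqref{long} with the exponents increased by one, and it satisfies \eqref{long} itself if $b=b^*$.

Suppose that $b\ne b^*$. Then $b^*/b$ is a nondegenerate quadratic space. Its dimension is the valuation of the discriminant of $b$, which is even. Its maximal isotropic subspaces correspond to the self-dual lattices $y'\supset b$. Two of them meeting in codimension one give lattices of opposite parity, so we can choose $y'$ with the parity of $P$. Then $y'$ satisfies \eqref{short}. Also $h_\gamma(y')\le h_P(\gamma)+1$ for long $\gamma$, and $|d(y',x)|\le|\lambda|+1$. By parity these inequalities are strict, which is \eqref{long}.

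Suppose that $b=b^*$. If $b$ has the parity of $P$, take $y'=b$. Otherwise parity gives
\begin{equation}\label{slack}
h_\gamma(b)\le h_P(\gamma)-1\quad(\gamma\text{ long}),\qquad|d(b,x)|\le|\lambda|-1.
\end{equation}
For short $\gamma$, let $\bar e_\gamma$ be the image of $t^{h_P(\gamma)}e_\gamma$ in $b/tb$. For $\gamma=\pm\ep_1$ and $\gamma'=\pm\ep_2$ we have $h_P(\gamma)+h_P(\gamma')\ge h_P(\gamma+\gamma')$, so \eqref{slack} gives $\bar e_\gamma\wedge\bar e_{\gamma'}=0$. Hence the four vectors $\bar e_\gamma$ span a space of dimension at most two. Likewise $2\lambda_1\ge|\lambda|$ and \eqref{slack} show that the image of $t^{\lambda_1}x$ in $b/tb$ has dimension at most one.

The orthogonal complement of all these vectors in the five-dimensional space $b/tb$ has dimension at least two. So it contains an isotropic line $l$. The lattice $y'=b_l$ has the parity of $P$ and satisfies \eqref{short}. It satisfies \eqref{long} by \eqref{slack}, since $t\wedge^2b\subset\wedge^2b_l$.
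\end{proof}

\section{The classification}

\begin{thm}\label{class}
Let $\st$ be a nontrivial Dynkin automorphism of a simply-connected almost simple group $G$.
\begin{enumerate}
\item $Z^\st_\circ=\theta(Z)$ for every $\st$-invariant MV cycle $Z$ if and only if $G$ has type $A_2$, $A_3$ or $A_4$.
\item $Z^\st$ is an MV cycle for $G^\st$ for every $\st$-invariant MV cycle $Z$ if and only if $G=SL_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G'\subset G$ be the subgroup attached to a connected $\st$-stable subdiagram on which $\st$ acts nontrivially. Its affine Grassmannian is closed in $\G$, and by the dimension formula its MV cycles are MV cycles for $G$. For an invariant cycle $Z$ of $G'$, the set $Z^\st$ does not depend on the ambient group. By Theorem \ref{top}, neither does $\theta(Z)$. The set $Z^\st_\circ$ for $G'$ is contained in the one for $G$. So if the property in (1) holds for $G$, it holds for $G'$.

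By Proposition \ref{positive}, the property holds for $A_3$ and $A_4$, and hence for $A_2$. The diagrams $A_{2n-1}$ with $n\ge3$ and $E_6$ contain a stable $A_5$. The diagram $A_{2n}$ with $n\ge3$ contains a stable $A_6$. The diagram $D_n$ with $n\ge4$ contains a stable $D_4$, on which $\st$ has order two or three. Propositions \ref{A5}, \ref{B3} and \ref{G2} show that the property fails in all these cases. This proves (1).

By Theorem \ref{top}, $Z^\st$ is an MV cycle if and only if it equals $\theta(Z)$. Outside type $A_{2n}$ we have $Z^\st=Z^\st_\circ$, so there (2) follows from (1). In type $A_{2n}$, let $Z$ be the Schubert variety of the middle $SL_3$ attached to its highest coroot. Then $Z^\st$ is the disjoint union of a conic and the point $o$, so it is not an MV cycle.
\end{proof}

\end{document}
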